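\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Remark}[Lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\HH}{\mathcal H^{n-1}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{The Blake--Zisserman functional in arbitrary dimension:\\
density, $\Gamma$-convergence and strong minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the elliptic functionals of Ambrosio, Faina and March
$\Gamma$-converge to the Blake--Zisserman functional in every dimension, on
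every bounded Lipschitz domain, and for all admissible weights of jumps and
creases. The upper bound comes from a second order density result, based on
sampling over translated lattices, in which jumps and creases are separately
approximated by polyhedra. One of its ingredients also gives the existence of
strong minimizers in every dimension.
\end{abstract}

\section{Introduction}

This paper concerns a free discontinuity problem of second order, in which
both a function and its gradient may jump, at two different prices.

Let $\Om\subset\R^n$, $n\ge2$, be a bounded Lipschitz domain, let
$g\in L^2(\Om)$ and $\mu>0$, and assume
\begin{equation}\label{weights}
0<\beta\le\alpha\le2\beta .
\end{equation}
The functional of Blake and Zisserman \cite{BZ}, in the weak form introduced by
Carriero, Leaci and Tomarelli \cite{CLT96}, is
\begin{equation}\label{BZ}
\cF(u):=\int_\Om\big[|\nabla^2u|^2+\mu(u-g)^2\big]dx
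+\alpha\HH(S_u)+\beta\HH(S_{\nabla u}\setminus S_u).
\end{equation}
It is finite on the space $X(\Om)$ described in Section \ref{secnot}, and we
set it equal to $+\infty$ elsewhere in $L^1(\Om)$. Points of $S_u$ are called
\emph{jumps}, and points of $S_{\nabla u}\setminus S_u$ are called
\emph{creases}. Condition \eqref{weights} is needed for lower semicontinuity,
since a crease is a limit of small jumps and a jump is a limit of pairs of
creases.

Following Ambrosio and Tortorelli \cite{AT}, and the one-dimensional work of
Bellettini and Coscia \cite{BC}, Ambrosio, Faina and March \cite{AFM} proposed
to approximate $\cF$ by
\begin{equation}\label{AFM}
\begin{aligned}
F_\eps(u,s,\sigma):={}&\int_\Om\big[(\sigma^2+\kappa_\eps)|\nabla^2u|^2
+\lambda_\eps(s^2+\zeta_\eps)|\nabla u|^\gamma+\mu(u-g)^2\big]dx\\
&+(\alpha-\beta)G_\eps(s,\Om)+\beta G_\eps(\sigma,\Om),
\end{aligned}
\end{equation}
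where $u\in H^2(\Om)$, $s,\sigma\in H^1(\Om;[0,1])$ and
\[
G_\eps(\sigma,A):=\int_A\Big[\eps|\nabla\sigma|^2+\frac{(1-\sigma)^2}{4\eps}\Big]dx .
\]
We take $\gamma>1$ and nonnegative coefficients such that, as $\eps\to0^+$,
\begin{equation}\label{param}
\kappa_\eps=o(\eps^3),\qquad \lambda_\eps\to0,\qquad
\frac{\lambda_\eps}{\eps^{\gamma-1}}\to+\infty,\qquad
\lambda_\eps\zeta_\eps=o(\eps^{\gamma-1}).
\end{equation}

We prove two results, both for every $n\ge2$ and in the whole range
\eqref{weights}. The first is that $(F_\eps)$ $\Gamma$-converges to $\cF$
(Theorems \ref{thliminf} and \ref{thlimsup}). The second is that, if
$g\in L^{2n}_{\rm loc}(\Om)$, the singular set of any minimizer of $\cF$ is
essentially closed, so that the strong form of the problem has a solution
(Theorem \ref{thstrong}).

The first question goes back to \cite{AFM}, where compactness and the lower
bound are proved in any dimension. The upper bound is obtained there under
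additional hypotheses on $u$, the essential one being that the Minkowski
contents of the singular sets agree with their Hausdorff measures. Full
$\Gamma$-convergence is deduced when $n=2$, $\alpha=\beta$ and $\Om$ is
star-shaped. To our knowledge the general case has remained open, even in the
plane when $\alpha>\beta$, that is, when the model distinguishes jumps from
creases. As for the second question, strong minimizers were obtained for $n=2$
in \cite{CLT97}; see also the survey \cite{CLT15}. We know of no earlier result
for $n\ge3$. For the Mumford--Shah functional the corresponding theorem is
that of De Giorgi, Carriero and Leaci \cite{DCL}.

What is missing for the upper bound is a density theorem. Many are available
for first order energies \cite{CT,Ch,DFP,CC,CFI}, but they do not apply to
\eqref{BZ}. When used on $u$ they give no information on the Hessian, and when
used on $\nabla u$ they produce fields which are not gradients. Moreover, an
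arbitrarily small error in the traces of $u$ along a crease raises its price
from $\beta$ to $\alpha$. Finally, truncating $u$ creates new creases, and
$\nabla u$ need not be integrable.

Our density result, Lemma \ref{density}, follows the idea used by Bellettini,
Chambolle and Goldman \cite{BCG} for piecewise constant functions. They sample
the function on a translated lattice and estimate the discrete energy by
slicing, on average over the translation. They then remove the error due to
the lattice by working in small cubes, with a frame adapted to the jump in
each of them. The averaging argument originates in \cite{Go,Ch}, and the
combination of a rough estimate with a covering of the jump set is also the
scheme of \cite{Ch,CC}.

Two observations make this idea work at second order. First, all second
differences, including the mixed ones, are determined by the Hessian along the
edges of the lattice. Second, near almost every singular point $u$ can be
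replaced, at negligible cost, by two affine functions. At a crease we do not
try to match their traces on the original surface: we move the crease to the
hyperplane where they agree. The affine functions come from a Poincar\'e
inequality outside a set of small perimeter, which is also the tool needed to
run the argument of \cite{DCL,CLT97} in any dimension.

\smallskip

Section \ref{secnot} fixes the functional setting, and Section \ref{sec1d}
contains the one-dimensional lower bound. The density result is proved in
Section \ref{secdens} and applied to $\Gamma$-convergence in Section
\ref{secgamma}. Strong minimizers are the subject of Section \ref{secstrong}.

\section{Notation}\label{secnot}

Matrices carry the Frobenius norm. We write $|E|$ for the Lebesgue measure of
a set $E$, $\partial^*E$ for its reduced boundary, $\Per(E,A)$ for its
perimeter in $A$, and $\Per(E):=\Per(E,\R^n)$. Inclusions between singular
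sets are understood up to $\HH$-negligible sets. A \emph{polyhedral set} is a
finite union of compact $(n-1)$-dimensional polytopes. A function on $\R^n$ is
\emph{piecewise smooth} if there are finitely many hyperplanes such that, on
each component of the complement of their union, it coincides with a function
in $C_c^\infty(\R^n)$. Our reference for $BV$ functions is \cite{AFP}.

\subsection{The space $X(\Om)$}

Let $A\subset\R^n$ be open. A measurable function $f:A\to\R$ belongs to
$GSBV(A)$ if all its truncations belong to $SBV_{\rm loc}(A)$. Approximate
limits are taken in $[-\infty,+\infty]$, and $S_f$ is the set where $f$ has
none. This set is countably rectifiable, and at $\HH$-almost all of its points
$f$ has two distinct one-sided limits $f^\pm$ \cite[Section 4.5]{AFP}. Outside
$S_f$ both symbols denote the approximate limit. We write
$\nabla f=(\partial_1f,\dots,\partial_nf)$ for the approximate gradient.

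Set $S_{\nabla u}:=\bigcup_iS_{\partial_iu}$, $K_u:=S_u\cup S_{\nabla u}$, and
\[
X(A):=\big\{u\in L^2(A):\ u,\partial_1u,\dots,\partial_nu\in GSBV(A),\
\nabla^2u\in L^2,\ \HH(K_u)<+\infty\big\}.
\]
We denote by $\nu_u$ an approximate unit normal to $K_u$, and we put
\[
\cS(u,B):=\alpha\HH(B\cap S_u)+\beta\HH(B\cap K_u\setminus S_u).
\]
If $u,v\in X(A)$ and $E$ has finite perimeter, then $u1_E+v1_{A\setminus E}$
belongs to $X(A)$, and its singular set lies in
$K_u\cup K_v\cup\partial^*E$. We shall use the following theorem of
\cite{CLT96}.

\begin{Theorem}\label{CLT}
Let $(u_j)\subset X(\Om)$ satisfy $\sup_j\cF(u_j)<+\infty$. Then a subsequence
converges in $L^1(\Om)$ to some $u\in X(\Om)$, and along it
$\nabla^2u_j\rightharpoonup\nabla^2u$ in $L^2$. Moreover, under
\eqref{weights}, $\cF$ is lower semicontinuous in $L^1(\Om)$ and has a
minimizer.
\end{Theorem}

\subsection{Slicing}\label{secslice}

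Given a unit vector $\xi$ and $y\in\xi^\perp$, put
$E_{\xi y}:=\{t:y+t\xi\in E\}$ and $u_{\xi y}(t):=u(y+t\xi)$. For a countably
rectifiable set $K$ with normal $\nu$ and a Borel function $\theta\ge0$,
\begin{equation}\label{area}
\int_{\xi^\perp}\sum_{t\in K_{\xi y}}\theta(y+t\xi)\,dy
=\int_K\theta\,|\nu\cdot\xi|\,d\HH .
\end{equation}
The slicing theorem for $SBV$ functions \cite[Section 3.11]{AFP}, applied to
the truncations of $u$ and of $\partial_iu$, gives the following facts. If
$u\in X(A)$, then for almost every $y$ the set $(K_u)_{\xi y}$ is finite. On
each bounded interval in $(A\setminus K_u)_{\xi y}$ the slice of $\nabla u$ is
in $H^1$, the slice of $u$ is in $H^2$, and
\[
(u_{\xi y})'=(\nabla u\cdot\xi)_{\xi y},\qquad
((\nabla u)_{\xi y})'=(\nabla^2u\,\xi)_{\xi y}.
\]
At points of $(K_u)_{\xi y}$ the one-sided limits of the slices are $u^\pm$
and $(\nabla u)^\pm$. In particular these traces are finite $\HH$-almost
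everywhere on $K_u$.

If $I$ is a bounded interval and $v\in H^2(I)$, then either $v$ is monotone or
$v'$ vanishes somewhere. Hence $\int_{\{|v|<T\}}|v'|\le2T+|I|\int_I|v''|$.
Integrating over the lines parallel to the axes we find, for $u\in X(\Om)$,
\begin{equation}\label{trunc}
\int_{\{|u|<T\}}|\nabla u|\,dx\le
C\Big(T\,\HH(K_u\cup\partial\Om)+\int_\Om|\nabla^2u|\,dx\Big).
\end{equation}
Thus the truncations of $u$, like those of $\partial_iu$, belong to
$SBV(\Om)$. It follows that the extension of $u$ by zero is in $X(\R^n)$, with
singular set contained in $K_u\cup\partial\Om$.

\section{The one-dimensional case}\label{sec1d}

The following lower bound is essentially contained in \cite{BC,AFM}. We give
the proof under our assumptions \eqref{param}. Here $\cS$ is defined with the
counting measure.

\begin{Lemma}\label{oned}
Let $I$ be a bounded open interval and let $\eps_j\to0^+$. Let $v_j\in H^2(I)$
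converge in $L^1(I)$ to a piecewise $H^2$ function $v$, and let
$s_j,\sigma_j\in H^1(I;[0,1])$ satisfy
\[
\sup_j\int_I\big[\sigma_j^2|v_j''|^2+\lambda_{\eps_j}s_j^2|v_j'|^\gamma\big]dt<+\infty .
\]
Then
$\liminf_j\big[(\alpha-\beta)G_{\eps_j}(s_j,I)+\beta G_{\eps_j}(\sigma_j,I)\big]\ge\cS(v,I)$.
\end{Lemma}

\begin{proof}
We may suppose that the lower limit is a finite limit. Then $\sigma_j\to1$ in
measure, and the same holds for $s_j$ if $\alpha>\beta$. The integrand of
$G_\eps(\sigma,\cdot)$ is at least $(1-\sigma)|\sigma'|$. Hence each passage
between the values $\eta$ and $1-\eta$ costs at least $\frac12-\eta$.

Fix $t_0\in K_v$ and open intervals $t_0\in J'\subset\subset J\subset I$. On
every neighbourhood of $t_0$ the infimum of $\sigma_j$ tends to zero, since
otherwise $v$ would be $H^2$ near $t_0$. Therefore
$\liminf_jG_{\eps_j}(\sigma_j,J)\ge1$. This gives the required contribution if
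$t_0$ is a crease or if $\alpha=\beta$.

Let now $t_0\in S_v$ and $\alpha>\beta$, and suppose that along a subsequence
the contribution of $J$ tends to a number smaller than $\alpha$. By
\eqref{weights} there is $\eta\in(0,\frac12)$ such that, for large $j$,
\[
G_{\eps_j}(s_j,J)<1-2\eta,\qquad G_{\eps_j}(\sigma_j,J)<2-4\eta .
\]
The first inequality forces $s_j\ge\eta$ on $J'$. The second excludes four
passages, so $\sigma_j\le1-\eta$ on the convex hull $I_j$ of
$J'\cap\{\sigma_j<\eta\}$. Thus $|I_j|\le C\eps_j$, the intervals $I_j$ shrink
to $t_0$, and by H\"older's inequality
\[
\int_{I_j}|v_j'|\,dt\le C\big(\eps_j^{\gamma-1}/\lambda_{\eps_j}\big)^{1/\gamma}\to0 .
\]
On the two components of $J'\setminus I_j$ the functions $v_j$ are bounded in
$L^1$ and $v_j''$ is bounded in $L^2$, so $v_j'$ is uniformly bounded there.
Hence $v$ is Lipschitz on $J'$, a contradiction. We conclude by summing over
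disjoint intervals $J$.
\end{proof}

\section{The $n$-dimensional case: density of piecewise smooth functions}
\label{secdens}

The aim of this section is the following statement.

\begin{Lemma}[\bf Density]\label{density}
Let $u\in X(\Om)$. There exist piecewise smooth functions $u_k$, polyhedral
sets $N_k^0\subset N_k$ and open sets $\Om_k\supset\overline\Om$ such that:
\begin{itemize}
\item[-] $u_k$ is smooth in $\Om_k\setminus N_k$ and continuous in
$\Om_k\setminus N_k^0$;
\item[-] $u_k\to u$ and $\nabla^2u_k\to\nabla^2u$ in $L^2(\Om)$;
\item[-] $\limsup_k\HH(N_k^0)\le\HH(S_u)$ and $\limsup_k\HH(N_k)\le\HH(K_u)$.
\end{itemize}
\end{Lemma}

We first prove a variant of the Poincar\'e inequalities of \cite{DCL,CLT97}.
As in the Korn inequality of \cite{CCS}, the perimeter of the exceptional set
is controlled. This allows us to apply the first order inequality twice.

\begin{Lemma}\label{poincare}
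Let $D$ be a ball or a rectangular box, and let $p:=2n/(n-1)$. Let $v\in X(D)$
and $\theta>0$ satisfy $\HH(K_v)\le\theta$. Then there are a set
$\omega\subset D$ and an affine function $a$ such that
$w:=(v-a)1_{D\setminus\omega}$ and its approximate partial derivatives belong
to $SBV(D)\cap L^\infty(D)$, and
\[
\Per(\omega)+|\omega|^{\frac{n-1}n}\le C\theta,\qquad
\|w\|_{L^p(D)}+\|\nabla w\|_{L^p(D)}\le C\|\nabla^2v\|_{L^2(D)},
\]
where $C$ depends only on $D$.
\end{Lemma}

\begin{proof}
Let $f\in GSBV(D)$ with $\nabla f\in L^2$ and $\HH(S_f)\le\theta$, and let $m$
be a median of $f$. Put $P(t):=\HH(D\cap\partial^*\{f>t\}\setminus S_f)$. The
coarea formula for the truncations of $f$ gives
\[
\int_{t_1}^{t_2}P(t)\,dt=\int_{\{t_1<f<t_2\}}|\nabla f|\,dx,\qquad
\Per(\{f>t\},D)\le P(t)+\theta\quad\text{for a.e. }t.
\]
In particular $P$ is integrable, and
\[
t^*:=\inf\{t\ge m:\ \Per(\{f>t\},D)\le2\theta\}
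\]
is finite. By lower semicontinuity, $\Per(\{f>t^*\},D)\le2\theta$. For almost
every $t\in(m,t^*)$ we have instead $P(t)>\theta$, hence
$\Per(\{f>t\},D)\le2P(t)$.

Let $\bar f:=(\min(f,t^*)-m)_+$. Minkowski's inequality and the relative
isoperimetric inequality yield
\[
\|\bar f\|_{L^p}^2\le\int_m^{t^*}2(t-m)\,|\{f>t\}|^{\frac{n-1}n}dt
\le C\int_m^{t^*}(t-m)P(t)\,dt\le C\int_D\bar f\,|\nabla f|\,dx .
\]
Since $\bar f$ is bounded and $p>2$, we get
$\|\bar f\|_{L^p}\le C\|\nabla f\|_{L^2}$. We define $t_*\le m$ symmetrically
and set $\omega_f:=\{f>t^*\}\cup\{f<t_*\}$. Each of these two sets fills at
most half of $D$, so the relative isoperimetric inequality and the trace
inequality in $BV(D)$ control its measure and its full perimeter. Thus $f$ is
bounded on $D\setminus\omega_f$, and
\begin{equation}\label{first}
\Per(\omega_f)+|\omega_f|^{\frac{n-1}n}\le C\theta,\qquad
\|f-m\|_{L^p(D\setminus\omega_f)}\le C\|\nabla f\|_{L^2}.
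\end{equation}

Apply this to $f=\partial_iv$ for $i=1,\dots,n$. Let $b\in\R^n$ be the vector
of the medians and $\omega'$ the union of the exceptional sets. The function
$f:=(v-b\cdot x)1_{D\setminus\omega'}$ is in $GSBV(D)$ and
$\HH(S_f)\le C\theta$. Its gradient is bounded, with
$\|\nabla f\|_{L^p}\le C\|\nabla^2v\|_{L^2}$. A further application of
\eqref{first}, with $C\theta$ in place of $\theta$, gives the assertion with
$\omega:=\omega'\cup\omega_f$ and $a:=b\cdot x+m$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{density}]
In Steps 1 and 2 we approximate an arbitrary function, losing a constant
factor in the surface energy. In Steps 3--5 we split $u$, up to a small error,
into an explicit part and a remainder whose singular set is so small that this
loss does not matter.

\medskip
{\it Step 1}. Let $v\in X(\R^n)$ vanish outside a ball, and fix Borel
representatives of $v$ and of its approximate derivatives. For $h>0$ and
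$y\in(0,1)^n$ consider the lattice $\Lambda:=h(y+\Z^n)$, whose edges are the
segments $[z,z+he_i]$ with $z\in\Lambda$. We call $z\in\Lambda$ \emph{bad} if
some edge contained in $z+[0,2h]^n$ meets $K_v$, and \emph{good} otherwise.
Let $M_h(y)$ be the number of bad nodes.

The mean over $y$ of the number of edges parallel to $e_i$ which meet $K_v$ is
\[
h^{-n}\,\big|\{z\in\R^n:[z,z+he_i]\cap K_v\ne\emptyset\}\big|
\le h^{1-n}\int_{e_i^\perp}\#(K_v)_{e_ix}\,dx .
\]
Hence, by \eqref{area},
\begin{equation}\label{count}
\int_{(0,1)^n}M_h(y)\,dy\le C(n)\,h^{1-n}\HH(K_v).
\end{equation}

For almost every $y$ the properties of Section \ref{secslice} hold on all
lines of the lattice. Also, the values of $v$ and $\nabla v$ at the nodes
agree with those of the piecewise continuous representatives of their slices.
Write $D_if(z):=(f(z+he_i)-f(z))/h$. On an edge $[z,z+he_i]$ which misses
$K_v$, Taylor's formula gives
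\[
D_iv(z)=\partial_iv(z)+h\int_0^1(1-t)\,\partial_i\partial_iv(z+the_i)\,dt .
\]
If $z$ is good, we subtract this identity from the one at $z+he_j$, and we
integrate $\partial_j\partial_iv$ along $[z,z+he_j]$. We obtain, for all $i,j$,
\begin{equation}\label{second}
D_jD_iv(z)=T^h_{ij}(z)\qquad\text{at every good node }z,
\end{equation}
where $T_{ij}^h$ is defined almost everywhere in $\R^n$ by
\begin{align*}
T^h_{ij}(x):={}&\int_0^1\partial_j\partial_iv(x+the_j)\,dt\\
&+\int_0^1(1-t)\big[\partial_i\partial_iv(x+he_j+the_i)
-\partial_i\partial_iv(x+the_i)\big]dt .
\end{align*}
By continuity of translations, $T^h_{ij}\to\partial_j\partial_iv$ in
$L^2(\R^n)$ as $h\to0^+$.

\medskip
{\it Step 2}. We claim that for $v$ as above there are
$V_h\in C_c^\infty(\R^n)$ and finite unions of closed cubes $Z_h$ such that
$v_h:=V_h1_{\R^n\setminus Z_h}$ satisfies
\begin{equation}\label{rough}
v_h\to v\ \text{ and }\ \nabla^2v_h\to\nabla^2v\ \text{ in }L^2(\R^n),\qquad
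\HH(\partial Z_h)\le C(n)\HH(K_v).
\end{equation}

Take a nonnegative $b_0\in C_c^\infty(\R)$ whose integer translates sum to
one, and set $b_{l+1}(t):=\int_t^{t+1}b_l$. The functions $b_1,b_2$ have the
same properties, and $b_{l+1}'(t)=b_l(t+1)-b_l(t)$. With $\delta_{il}$ the
Kronecker symbol, define
\[
B(x):=\prod_{l=1}^nb_2(x_l),\qquad
B_{ij}(x):=\prod_{l=1}^nb_{2-\delta_{il}-\delta_{jl}}(x_l),\qquad
I_Bf(x):=\sum_{z\in\Lambda}f(z)B\Big(\frac{x-z}h\Big),
\]
and similarly $I_{B_{ij}}$. Summation by parts shows that
\begin{equation}\label{commute}
\partial_j\partial_i(I_Bv)=I_{B_{ij}}(D_jD_iv).
\end{equation}
If $f_h\to f$ in $L^2(\R^n)$, then by Jensen's inequality and a change of
variables
\[
\int_{(0,1)^n}\|I_Bf_h-f\|_{L^2}^2\,dy
\le\int_{\R^n}B(t)\,\|f_h(\cdot-ht)-f\|_{L^2}^2\,dt\to0,
\]
and likewise for $B_{ij}$. By \eqref{count} and Chebyshev's inequality we can
therefore choose $y=y_h$ so that \eqref{second} holds,
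$M_h(y_h)\le Ch^{1-n}\HH(K_v)$, and
\[
I_Bv\to v,\qquad I_{B_{ij}}T^h_{ij}\to\partial_j\partial_iv\qquad\text{in }L^2(\R^n).
\]
Let $[-R,R]^n$ contain the supports of $B$ and of all $B_{ij}$. Put
$V_h:=I_Bv$, and let $Z_h$ be the union of the cubes $z+[-Rh,Rh]^n$ over the
bad nodes. Then $\HH(\partial Z_h)\le C\HH(K_v)$ and $|Z_h|\to0$. Outside
$Z_h$ we have $\partial_j\partial_iV_h=I_{B_{ij}}T^h_{ij}$, by \eqref{second}
and \eqref{commute}. This proves \eqref{rough}.

\medskip
{\it Step 3}. We return to $u\in X(\Om)$. Define the disjoint sets
\[
\Sigma_0:=\Om\cap S_u,\qquad\Sigma_1:=\Om\cap K_u\setminus S_u,\qquad
\Sigma_2:=\partial\Om,
\]
call $\Sigma$ their union, and extend $u$ by zero outside $\Om$. The set
$\Sigma$ is rectifiable and has finite measure. By the density theorems for
Hausdorff measures, $\HH$-almost every $x\in\Sigma_l$, $l=0,1,2$, has the
following properties.
\begin{itemize}
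\item[(a)] There is a $C^1$ hypersurface $\Gamma$ through $x$, with unit
normal $\nu$ at $x$, such that $\Sigma\triangle\Gamma$ and
$\Sigma\setminus\Sigma_l$ have $(n-1)$-dimensional density zero at $x$.
\item[(b)] $\int_{B_r(x)}(u^2+|\nabla^2u|^2)=o(r^{n-1})$ as $r\to0^+$.
\item[(c)] If $l=1$, some $\partial_iu$ has distinct one-sided limits at $x$
with respect to $\nu$.
\item[(d)] If $l=2$, then $\partial\Om$ is differentiable at $x$ and $\nu$ is
the inner normal.
\end{itemize}
Fix such a point and $\delta\in(0,\frac14)$. In this step and the next, limits
are taken as $r\to0^+$ with $x$ and $\delta$ fixed.

Let $Q$ be an open unit cube centered at the origin with two faces orthogonal
to $\nu$, and set
\[
Q':=Q\cap\nu^\perp,\qquad D^\pm:=\{y\in Q:\pm y\cdot\nu>\delta\},\qquad
u_r(y):=\frac{u(x+ry)}r .
\]
In $\overline Q$ the surface $(\Gamma-x)/r$ is the graph
$\{y'+\psi_r(y')\nu:y'\in\overline{Q'}\}$, where $\psi_r\to0$ in $C^1$. By (a)
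and (b),
\[
\HH(K_{u_r}\cap D^\pm)\to0,\qquad
\|\nabla^2u_r\|^2_{L^2(Q)}=r^{2-n}\int_{x+rQ}|\nabla^2u|^2\to0 .
\]
Lemma \ref{poincare} provides sets $\omega_r^\pm\subset D^\pm$ and affine
functions $a_r^\pm$ such that
$w_r^\pm:=(u_r-a_r^\pm)1_{D^\pm\setminus\omega_r^\pm}$ satisfies
\begin{equation}\label{halves}
\Per(\omega_r^\pm)+|\omega_r^\pm|\to0,\qquad
\|w_r^\pm\|_{L^2}+\|\nabla w_r^\pm\|_{L^2}\le C\|\nabla^2u_r\|_{L^2(Q)} .
\end{equation}

We claim that, if $l=1$ and $r$ is small,
\begin{equation}\label{crease}
\overline Q\cap\{a_r^+=a_r^-\}=\{y'+t_r(y')\nu:\ y'\in\overline{Q'}\},
\qquad t_r\text{ affine},\quad t_r\to0 .
\end{equation}
Indeed, by \eqref{halves} the numbers $\partial_ia_r^\pm$ converge to the two
one-sided limits in (c). Therefore
\begin{equation}\label{angle}
\liminf_{r\to0^+}|\nabla a_r^+-\nabla a_r^-|>0 .
\end{equation}
Next, by (a), \eqref{halves} and Chebyshev's inequality, there are
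$\eta_r\to0$ and sets $Y_r\subset Q'$ with $\HH(Y_r)\to1$ such that, for
$y'\in Y_r$, the segment $Q\cap(y'+\R\nu)$ has the properties of Section
\ref{secslice} and in addition:
\begin{itemize}
\item[-] it misses $S_{u_r}$, and meets $K_{u_r}$ at most at
$y'+\psi_r(y')\nu$;
\item[-] the integral of $|\nabla^2u_r|$ along it is at most $\eta_r$;
\item[-] $|u_r-a_r^\pm|+|\nabla u_r-\nabla a_r^\pm|\le\eta_r$ on a subset of
positive length of its intersection with $D^\pm$.
\end{itemize}
On such a segment $u_r$ is continuous, and it is $H^2$ on either side of
$y'+\psi_r(y')\nu$. Taylor's formula from the two sides gives
$|u_r-a_r^\pm|\le3\eta_r$ at that point, whence
\[
|(a_r^+-a_r^-)(y'+\psi_r(y')\nu)|\le6\eta_r\qquad\text{for }y'\in Y_r .
\]
The affine functions $(a_r^+-a_r^-)/|\nabla a_r^+-\nabla a_r^-|$ have unit
gradient. By \eqref{angle} and the last estimate, they tend to zero in measure
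on $Q'$. So they are bounded on $Q$, and their only possible limits are
$\pm y\cdot\nu$. This proves \eqref{crease}.

If $l=0$ we set $t_r:=0$, and if $l=2$ we set $t_r:=-\delta/2$. In all three
cases we define
\[
P_r:=\{y'+t_r(y')\nu:y'\in\overline{Q'}\},\qquad
\ell_r(y'+t\nu):=\begin{cases}a_r^+(y'+t\nu)&\text{if }t\ge t_r(y'),\\
a_r^-(y'+t\nu)&\text{if }t<t_r(y').\end{cases}
\]
For small $r$ we have $\ell_r=a_r^\pm$ in $D^\pm$. If $l=1$, then $\ell_r$ is
continuous. If $l=2$, then $x+rP_r$ does not meet $\overline\Om$, by (d).

\medskip
{\it Step 4}. Fix $\varphi\in C_c^\infty(Q;[0,1])$ with $\varphi=1$ on
$(1-\delta)Q$, and set
\[
E_r:=\omega_r^+\cup\omega_r^-\cup\{y\in Q:|y\cdot\nu|\le\delta\},\qquad
v_r:=(1-\varphi)\big(\ell_r1_{E_r}+u_r1_{\R^n\setminus E_r}\big).
\]
Let $w_r$ be equal to $w_r^\pm$ in $D^\pm$ and to zero in the rest of $Q$.
Then $v_r=u_r$ outside $Q$. In $Q$ we have $v_r=(1-\varphi)(\ell_r+w_r)$,
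which is in $SBV(Q)$ together with its gradient. Hence $v_r\in X(\R^n)$, and
\[
K_{v_r}\subset(K_{u_r}\cup\partial^*E_r\cup P_r)\setminus(1-\delta)Q .
\]
The set $P_r$, the graph of $\psi_r$ and the boundary of the slab
$Q\cap\{|y\cdot\nu|\le\delta\}$ have measure at most $C(n)\delta$ in
$\overline Q\setminus(1-\delta)Q$. By (a) and \eqref{halves} we deduce
\begin{equation}\label{smallK}
\HH(K_{v_r}\cap\overline Q)\le C(n)\delta+o(1).
\end{equation}

In $Q$ we have $v_r+\varphi\ell_r=\ell_r+(1-\varphi)w_r$. Since $a_r^\pm$ are
affine and $|\omega_r^\pm|\to0$, for small $r$ we also have
$\|a_r^\pm\|_{L^2(Q)}\le C\|a_r^\pm\|_{L^2(D^\pm\setminus\omega_r^\pm)}$.
Thus \eqref{halves} gives, with $C$ independent of $r$,
\begin{equation}\label{smallbulk}
\begin{aligned}
\|\nabla^2(v_r+\varphi\ell_r)\|_{L^2(Q)}&\le C\|\nabla^2u_r\|_{L^2(Q)},\\
\|v_r+\varphi\ell_r\|_{L^2(Q)}&\le C\big(\|u_r\|_{L^2(Q)}+\|\nabla^2u_r\|_{L^2(Q)}\big).
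\end{aligned}
\end{equation}

We now undo the scaling. Let $Q_{x,r}:=x+r\overline Q$ and $P_{x,r}:=x+rP_r$,
and define $v_{x,r}(x+ry):=rv_r(y)$ and
$f_{x,r}(x+ry):=r\varphi(y)\ell_r(y)$. By \eqref{smallK}, \eqref{smallbulk},
(a) and (b), for all sufficiently small $r$,
\begin{gather}
\HH(K_{v_{x,r}}\cap Q_{x,r})\le C(n)\delta r^{n-1},\label{c1}\\
\int_{Q_{x,r}}\big[|v_{x,r}+f_{x,r}-u|^2
+|\nabla^2v_{x,r}+\nabla^2f_{x,r}-\nabla^2u|^2\big]\le\delta r^{n-1},\label{c2}\\
r^{n-1}\le\HH(P_{x,r})\le(1+\delta)\HH(\Sigma_l\cap Q_{x,r}).\label{c3}
\end{gather}
The function $f_{x,r}$ is piecewise smooth, supported in $Q_{x,r}$ and smooth
outside $P_{x,r}$. It is continuous if $x\in\Sigma_1$.

\medskip
{\it Step 5}. The cubes of Step 4 form a fine cover of $\HH$-almost all of
$\Sigma$. By Morse's covering theorem \cite[Theorem 5.51]{AFP} we can select
finitely many pairwise disjoint ones, $Q_i=Q_{x_i,r_i}$, with
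$\HH(\Sigma\setminus\bigcup_iQ_i)\le\delta$. By \eqref{c3},
$\sum_ir_i^{n-1}\le2\HH(\Sigma)$. From now on $C$ depends only on $n$ and
$\HH(\Sigma)$.

Let $v:=v_{x_i,r_i}$ in $Q_i$ and $v:=u$ elsewhere, and let
$f:=\sum_if_{x_i,r_i}$. Then $v\in X(\R^n)$ has bounded support, and
\eqref{c1}, \eqref{c2} give
\[
\HH(K_v)\le C\delta,\qquad
\|v+f-u\|_{L^2}^2+\|\nabla^2v+\nabla^2f-\nabla^2u\|_{L^2}^2\le C\delta .
\]
Apply Step 2 to $v$. For $h$ small enough, the piecewise smooth function
$u^\delta:=v_h+f$ satisfies
$\|u^\delta-u\|_{L^2}^2+\|\nabla^2u^\delta-\nabla^2u\|_{L^2}^2\le C\delta$.
Put
\[
N^0:=\partial Z_h\cup\bigcup_{x_i\in\Sigma_0}P_{x_i,r_i},\qquad
N:=N^0\cup\bigcup_{x_i\in\Sigma_1}P_{x_i,r_i},\qquad
\Om':=\R^n\setminus\bigcup_{x_i\in\Sigma_2}P_{x_i,r_i}.
\]
Then $\Om'\supset\overline\Om$, and $u^\delta$ is smooth in $\Om'\setminus N$
and continuous in $\Om'\setminus N^0$. Finally, by \eqref{rough} and
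\eqref{c3},
\[
\HH(N^0)\le\HH(\Sigma_0)+C\delta,\qquad
\HH(N)\le\HH(\Sigma_0\cup\Sigma_1)+C\delta .
\]
The lemma follows by letting $\delta\to0^+$.
\end{proof}

\section{Equicoerciveness and $\Gamma$-convergence}\label{secgamma}

The next theorem does not use Lemma \ref{density} and is essentially due to
\cite{AFM}. We include a proof for completeness.

\begin{Theorem}[\bf Equicoerciveness and $\Gamma$-liminf]\label{thliminf}
Assume \eqref{weights} and \eqref{param}. Let $\eps_j\to0^+$ and
$\sup_jF_{\eps_j}(u_j,s_j,\sigma_j)<+\infty$. Then $(u_j)$ is relatively
compact in $L^1(\Om)$, and $\sigma_j\to1$ in $L^2(\Om)$. If $\alpha>\beta$,
also $s_j\to1$ in $L^2(\Om)$. Moreover, if $u_j\to u$ in $L^1(\Om)$, then
$u\in X(\Om)$ and
\[
\cF(u)\le\liminf_{j\to\infty}F_{\eps_j}(u_j,s_j,\sigma_j).
\]
\end{Theorem}

\begin{proof}
The assertions on $\sigma_j$ and $s_j$ are immediate. Fix $t\in(0,1)$. By the
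coarea formula,
\[
\int_0^1(1-\tau)\Per(\{\sigma_j>\tau\},\Om)\,d\tau\le G_{\eps_j}(\sigma_j,\Om).
\]
So there are $t_j\in(t,\frac{1+t}2)$ such that the sets $E_j:=\{\sigma_j>t_j\}$
have bounded perimeters in $\Om$. Also $|\Om\setminus E_j|\to0$. The functions
$u_j1_{E_j}$ satisfy the hypothesis of Theorem \ref{CLT}, and
$u_j-u_j1_{E_j}\to0$ in $L^1$ because $(u_j)$ is bounded in $L^2$. This proves
compactness.

Let now $u_j\to u$, and pass to a subsequence along which the lower limit of
the energies is a limit. Theorem \ref{CLT} gives $u\in X(\Om)$ and, after
letting $t\to1$,
\[
\int_\Om|\nabla^2u|^2dx\le\liminf_j\int_\Om\sigma_j^2|\nabla^2u_j|^2dx .
\]
The term containing $g$ is lower semicontinuous. We may assume that the
measures $(\alpha-\beta)G_{\eps_j}(s_j,\cdot)+\beta G_{\eps_j}(\sigma_j,\cdot)$
converge weakly$^*$ in $\Om$ to a measure $m$. It remains to prove that
$m\ge\cS(u,\cdot)$.

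Fix a ball $A\subset\subset\Om$ and a unit vector $\xi$. Along a subsequence,
almost all slices of $u_j$ converge in $L^1$. For the slices of
$(u_j,s_j,\sigma_j)$ on $A_{\xi y}$, let $R_j(y)$ be the integral in the
hypothesis of Lemma \ref{oned}, and let $L_j(y)$ be the expression in square
brackets in its conclusion. That lemma implies
\[
\liminf_j\,(L_j(y)+\eta R_j(y))\ge\cS(u_{\xi y},A_{\xi y})
\]
for every $\eta>0$ and almost every $y$. We integrate in $y$, use Fatou's
lemma and \eqref{area}, and let $\eta\to0$. This gives
\[
m(\overline A)\ge\int_{A\cap K_u}\theta_\xi\,|\nu_u\cdot\xi|\,d\HH .
\]
Here $\theta_\xi=\alpha$ on $S_u$, $\theta_\xi=\beta$ at the points of
$K_u\setminus S_u$ where $((\nabla u)^+-(\nabla u)^-)\cdot\xi\ne0$, and
$\theta_\xi=0$ elsewhere. Since $A$ is arbitrary, the density of $m$ with
respect to the restriction of $\HH$ to $K_u$ is at least
$\theta_\xi|\nu_u\cdot\xi|$. The supremum of this quantity over a countable
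dense set of directions is $\alpha$ on $S_u$ and $\beta$ on
$K_u\setminus S_u$.
\end{proof}

For the upper bound we begin with the functions furnished by Lemma
\ref{density}, for which the profiles of \cite{AT} can be used.

\begin{Proposition}\label{special}
Let $u$ be piecewise smooth, let $N^0\subset N$ be polyhedral sets, and let
$\Om'\supset\overline\Om$ be open. Suppose that $u$ is smooth in
$\Om'\setminus N$ and continuous in $\Om'\setminus N^0$. Then there are
$u_\eps\in C^\infty(\R^n)$ and Lipschitz functions $s_\eps,\sigma_\eps$ with
values in $[0,1]$ such that $(u_\eps,s_\eps,\sigma_\eps)\to(u,1,1)$ in
$L^2(\Om)$ and
\[
\limsup_{\eps\to0^+}F_\eps(u_\eps,s_\eps,\sigma_\eps)\le
\int_\Om\big[|\nabla^2u|^2+\mu(u-g)^2\big]dx+(\alpha-\beta)\HH(N^0)+\beta\HH(N).
\]
\end{Proposition}

\begin{proof}
By \eqref{param} we can choose $b=b_\eps>0$ such that
\[
b/\eps\to0,\qquad\kappa_\eps b^{-3}\to0,\qquad
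\lambda_\eps\zeta_\eps b^{1-\gamma}\to0 .
\]
Let $\rho_b$ be a standard mollifier supported in $B_b(0)$, and set
\[
u_\eps:=u*\rho_b,\qquad
\sigma_\eps:=1-e^{-(\dist(\cdot,N)-b)_+/(2\eps)},\qquad
s_\eps:=1-e^{-(\dist(\cdot,N^0)-b)_+/(2\eps)},
\]
with the value $1$ when the corresponding set is empty.

Since $N$ is polyhedral, $V(t):=|\{x\in\Om:\dist(x,N)\le t\}|$ satisfies
$V(t)\le Ct$ and $\limsup_{t\to0}V(t)/(2t)\le\HH(N)$. Therefore
\[
G_\eps(\sigma_\eps,\Om)\le\frac1{2\eps}\int_\Om e^{-(\dist(x,N)-b)_+/\eps}dx
=\int_0^\infty\frac{V(b+\eps t)}{2\eps}\,e^{-t}dt\le\HH(N)+o(1).
\]
In the same way $G_\eps(s_\eps,\Om)\le\HH(N^0)+o(1)$.

Let $\eps$ be small and $x\in\Om$. If $\sigma_\eps(x)>0$, then $u$ is smooth
in a neighbourhood of $\overline{B_b(x)}$, so that
$\nabla^2u_\eps(x)=(\nabla^2u*\rho_b)(x)$. This is bounded, and by dominated
convergence
\[
\int_\Om\sigma_\eps^2|\nabla^2u_\eps|^2dx\to\int_\Om|\nabla^2u|^2dx .
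\]
If $s_\eps(x)>0$, then $u$ is continuous and piecewise smooth near
$\overline{B_b(x)}$, so that $|\nabla u_\eps(x)|\le\|\nabla u\|_\infty$. The
sets where $\sigma_\eps$ or $s_\eps$ vanish have measure at most $Cb$, and
everywhere $|\nabla u_\eps|\le C/b$ and $|\nabla^2u_\eps|\le C/b^2$. Hence
\[
\int_\Om\big[\kappa_\eps|\nabla^2u_\eps|^2
+\lambda_\eps(s_\eps^2+\zeta_\eps)|\nabla u_\eps|^\gamma\big]dx
\le C\big(\kappa_\eps b^{-3}+\lambda_\eps+\lambda_\eps\zeta_\eps b^{1-\gamma}\big)\to0 .
\]
Since $u_\eps\to u$ in $L^2$, the proof is complete.
\end{proof}

\begin{Theorem}[\bf $\Gamma$-limsup]\label{thlimsup}
Assume \eqref{weights} and \eqref{param}. For every $u\in X(\Om)$ there are
$u_\eps\in C^\infty(\overline\Om)$ and $s_\eps,\sigma_\eps\in H^1(\Om;[0,1])$
such that $(u_\eps,s_\eps,\sigma_\eps)\to(u,1,1)$ in $L^2(\Om)$ and
\[
\limsup_{\eps\to0^+}F_\eps(u_\eps,s_\eps,\sigma_\eps)\le\cF(u).
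\]
\end{Theorem}

\begin{proof}
We have $\cS(u,\Om)=(\alpha-\beta)\HH(S_u)+\beta\HH(K_u)$, and both
coefficients are nonnegative. It is therefore enough to apply Proposition
\ref{special} to the functions of Lemma \ref{density} and to take a diagonal
family.
\end{proof}

\begin{Remark}\rm
By Theorems \ref{thliminf} and \ref{thlimsup}, the functionals
$u\mapsto\inf_{s,\sigma}F_\eps(u,s,\sigma)$, set to $+\infty$ outside
$H^2(\Om)$, $\Gamma$-converge to $\cF$ both in $L^1(\Om)$ and in $L^2(\Om)$.
If $\alpha>\beta$, the $\Gamma$-limit in the three variables is $\cF(u)$ when
$s=\sigma=1$ and $+\infty$ otherwise. In all cases $\inf F_\eps\to\min\cF$,
and almost minimizers $u_\eps$ converge, up to subsequences, to minimizers of
$\cF$. Since our recovery sequences are smooth, Theorem \ref{thlimsup} remains
true if the domain of $F_\eps$ is enlarged, as is natural when
$\kappa_\eps=0$.
\end{Remark}

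\section{Existence of strong minimizers}\label{secstrong}

As in \cite{CLT97}, a triplet $(K_0,K_1,u)$ is \emph{admissible} if
$K_0,K_1\subset\Om$ are Borel sets whose union is closed in $\Om$, and $u$ is
of class $C^2$ in $\Om\setminus(K_0\cup K_1)$ and approximately continuous in
$\Om\setminus K_0$. Its energy is
\begin{equation}\label{strong}
\int_{\Om\setminus(K_0\cup K_1)}\big[|\nabla^2u|^2+\mu(u-g)^2\big]dx
+\alpha\HH(K_0)+\beta\HH(K_1\setminus K_0).
\end{equation}

\begin{Theorem}[\bf Strong minimizers]\label{thstrong}
Assume \eqref{weights}, let $g\in L^2(\Om)\cap L^{2n}_{\rm loc}(\Om)$, and let
$u$ minimize $\cF$. Then there is a set $K$, closed in $\Om$, such that
$\HH(K\triangle K_u)=0$ and $u\in C^3(\Om\setminus K)$. Moreover
\eqref{strong} attains its minimum among admissible triplets, and this minimum
is $\cF(u)$.
\end{Theorem}

We follow the blow-up scheme of \cite{DCL,CLT97}; see \cite{CCI} for its use
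in linearized elasticity. No bound on $u$ is available, so we include its
$L^2$ norm in the quantity that decays. For a minimizer $u$ set
\[
e(x,r):=\int_{B_r(x)}\big[|\nabla^2u|^2+\mu u^2\big]dy+\cS(u,B_r(x)).
\]

\begin{Lemma}[\bf Decay]\label{decay}
There is $C_0=C_0(n)$ with the following property. For every
$\tau\in(0,\frac14)$ there is $\eta>0$ such that, if
$B_r(x)\subset\subset\Om$ and
\[
r\le\eta,\qquad e(x,r)\le\eta r^{n-1},\qquad\int_{B_r(x)}g^2\le\eta\,e(x,r),
\]
then $e(x,\tau r)\le C_0\tau^ne(x,r)$.
\end{Lemma}

\begin{proof}
Suppose that the conclusion fails on balls $B_{r_j}(x_j)$ which satisfy the
hypotheses with $\eta=1/j$. Then $d_j:=e(x_j,r_j)>0$. Write
$B_\rho:=B_\rho(0)$, and for $y\in B_1$ set
\[
v_j(y):=\Big(\frac{r_j^{n-4}}{d_j}\Big)^{1/2}u(x_j+r_jy),\qquad
\mu_j:=\mu r_j^4\to0,\qquad c_j:=\frac{r_j^{n-1}}{d_j}\to+\infty .
\]
Define
\[
J_j(v,A):=\int_A\big[|\nabla^2v|^2+\mu_jv^2\big]dy+c_j\cS(v,A).
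\]
Then $m_j:=J_j(v_j,\cdot)$ is a probability measure on $B_1$, and
$m_j(B_\tau)>C_0\tau^n$. If $g_j$ is obtained from $g$ by the same scaling,
then $\mu_j\int_{B_1}g_j^2\to0$. Hence the minimality of $u$ implies
\begin{equation}\label{almost}
m_j(A)\le J_j(\tilde v_j,A)+o(1)
\end{equation}
whenever $A\subset B_1$ is open, $\tilde v_j\in X(B_1)$,
$\{\tilde v_j\ne v_j\}\subset\subset A$, and $\mu_j\int_{B_1}\tilde v_j^2$ is
bounded.

Apply Lemma \ref{poincare} to $v_j$ with $\theta=1/(\beta c_j)$. We obtain
$\omega_j$, $a_j$ and $w_j=(v_j-a_j)1_{B_1\setminus\omega_j}$, with
\begin{equation}\label{omega}
c_j\Per(\omega_j)\le C,\qquad c_j|\omega_j|\le Cc_j^{-1/(n-1)}\to0 .
\end{equation}
The functions $w_j$ and $\nabla w_j$ are bounded in $L^p$ with $p>2$, while
$\|\nabla^2w_j\|_{L^2}\le1$ and $\HH(K_{w_j})\to0$. We apply Ambrosio's
compactness and closure theorems \cite[Theorems 4.7 and 4.8]{AFP} to the
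truncations of $w_j$ and $\partial_iw_j$. Along a subsequence we find
$w\in H^2(B_1)$ such that
\[
w_j\to w,\qquad\nabla w_j\to\nabla w,\qquad
\nabla^2w_j\rightharpoonup\nabla^2w\qquad\text{in }L^2(B_1).
\]
The affine functions $\sqrt{\mu_j}\,a_j$ are bounded in
$L^2(B_1\setminus\omega_j)$, so we may assume that they converge to an affine
function $a$. We may also assume that $m_j$ and $c_j\Per(\omega_j,\cdot)$
converge weakly$^*$ in $B_1$ to finite measures $m$ and $\pi$. Since
$|\nabla^2v_j|\ge|\nabla^2w_j|$ and
$\sqrt{\mu_j}\,v_j1_{B_1\setminus\omega_j}\to a$ in $L^2$,
\begin{equation}\label{lower}
m\ge(|\nabla^2w|^2+a^2)\,dy,\qquad m(B_1)\le1 .
\end{equation}

Fix $\rho<\rho'<\rho''<1$ with $(m+\pi)(\partial B_\rho)=0$. Take
$\psi\in C_c^\infty(B_\rho)$, and $\varphi\in C_c^\infty(B_{\rho'};[0,1])$
equal to $1$ on $B_\rho$. By \eqref{omega} and Fubini's theorem there are
$\rho_j\in(\rho',\rho'')$ such that
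\[
c_j\HH\big(\partial^*(\omega_j\cap B_{\rho_j})\cap\partial B_{\rho_j}\big)\to0 .
\]
Define
\[
\tilde v_j:=\begin{cases}
a_j+\varphi(w+\psi)+(1-\varphi)w_j&\text{in }B_{\rho_j},\\
v_j&\text{in }B_1\setminus B_{\rho_j}.
\end{cases}
\]
Outside the support of $\varphi$, this function differs from $v_j$ only on
$\omega_j\cap B_{\rho_j}$, where it equals $a_j$. Hence
\[
K_{\tilde v_j}\subset\big(K_{v_j}\cup\partial^*(\omega_j\cap B_{\rho_j})\big)\setminus B_\rho .
\]
In $B_{\rho_j}$, up to errors which tend to zero in $L^2$, we have
\[
\nabla^2\tilde v_j=\varphi\nabla^2(w+\psi)+(1-\varphi)\nabla^2w_j,\qquad
\sqrt{\mu_j}\,\tilde v_j=a .
\]
Using \eqref{almost} with $A=B_{\rho''}$, and \eqref{lower} in the annulus, we
obtain
\[
m(B_\rho)\le\int_{B_\rho}\big[|\nabla^2(w+\psi)|^2+a^2\big]dy
+C(m+\pi)(\overline{B_{\rho''}}\setminus B_\rho),
\]
where $C$ does not depend on $\rho'$ or $\rho''$. The last term disappears as
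$\rho''\downarrow\rho$.

Comparing with \eqref{lower}, we see that $w$ is biharmonic in $B_1$ and that
$m(B_\rho)=\int_{B_\rho}(|\nabla^2w|^2+a^2)$ for all but countably many
$\rho$. The entries of $\nabla^2w$ and the function $a$ are biharmonic, with
$L^2$ norms at most one. They are therefore bounded on $B_{1/2}$ by a
dimensional constant, and
\[
\limsup_jm_j(B_\tau)\le m(\overline{B_\tau})\le C_1(n)\tau^n .
\]
This is a contradiction if $C_0:=2C_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thstrong}]
Fix $\tau\in(0,\frac14)$ with $C_0\tau\le\frac12$, and let $\eta$ be given by
Lemma \ref{decay}. Put $\Theta(x,r):=r^{1-n}e(x,r)$. By H\"older's inequality,
\[
q(x,r):=\frac{(\tau r)^{1-n}}{\eta}\int_{B_r(x)}g^2\le C\|g\|^2_{L^{2n}(B_r(x))},
\]
so $q(x,r)\to0$ as $r\to0$, locally uniformly in $x$. If $r\le\eta$ and
$\Theta(x,r)\le\eta$, then
\begin{equation}\label{iterate}
\Theta(x,\tau r)\le\max\big\{\tfrac12\Theta(x,r),\,q(x,r)\big\}.
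\end{equation}
Indeed, either Lemma \ref{decay} applies, or
$e(x,\tau r)\le e(x,r)\le\eta^{-1}\int_{B_r(x)}g^2$.

Let $\Om_0:=\{x\in\Om:\lim_{r\to0}\Theta(x,r)=0\}$. By iterating
\eqref{iterate}, for each $\Om'\subset\subset\Om$ we find $r_0>0$ such that a
point $x\in\Om'$ belongs to $\Om_0$ as soon as $\Theta(x,r)\le\eta$ for one
radius $r<r_0$. Since $\Theta(y,r)\le2^{n-1}\Theta(x,2r)$ when $|y-x|<r$, the
set $\Om_0$ is open.

Set $K:=\Om\setminus\Om_0$. The rectifiable set $K_u$ has density one at
$\HH$-almost all of its points, and density zero at $\HH$-almost every other
point. Moreover the integral in $e(x,r)$ is $o(r^{n-1})$ for $\HH$-almost
every $x$. Thus $\HH(K\triangle K_u)=0$. In particular
$u\in H^2_{\rm loc}(\Om_0)$, and by minimality $\Delta^2u=\mu(g-u)$ in
$\Om_0$. Interior $L^p$ estimates, applied finitely many times, give
$u\in W^{4,2n}_{\rm loc}(\Om_0)\subset C^3(\Om_0)$.

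Let $K_0\subset K$ be the set of points where $u$ has no finite approximate
limit. Let $K_1:=K\setminus K_0$, and represent $u$ by its approximate limit
outside $K_0$. The traces of $u$ are finite almost everywhere on $K_u$, so
$\HH(K_0\triangle S_u)=0$. Hence $(K_0,K_1,u)$ is admissible and its energy is
$\cF(u)$.

Finally, let $(K_0',K_1',v)$ be any admissible triplet of finite energy, and
put $K':=K_0'\cup K_1'$. Almost every line parallel to an axis meets $K'$ in
finitely many points, and the integral of their number is at most $\HH(K')$.
So the proof of \eqref{trunc} applies to $v$, with $K'$ in place of $K_u$.
The truncations of $v$ and $\partial_iv$ are therefore bounded functions in
$W^{1,1}(\Om\setminus K')$, and they belong to $SBV(\Om)$ by
\cite[Proposition 4.4]{AFP}. Thus $v\in X(\Om)$, with $S_v\subset K_0'$ and
$K_v\subset K'$. Since $\alpha\ge\beta$, the energy of the triplet is at least
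$\cF(v)\ge\cF(u)$.
\end{proof}

\begin{Remark}\rm
Theorem \ref{thstrong} concerns the union of jumps and creases. It does not
assert that $S_u$ alone is essentially closed, so it would not suffice for
Theorem \ref{thlimsup} when $\alpha>\beta$. Lemma \ref{density} controls the
two sets separately and uses no minimality. It also shows that, for any
$g\in L^2(\Om)$, the infimum of \eqref{strong} equals $\min\cF$, even if one
allows only polyhedral sets and piecewise smooth functions which are
continuous outside $K_0$.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{AFM} L. Ambrosio, L. Faina, R. March,
Variational approximation of a second order free discontinuity problem in
computer vision, \emph{SIAM J. Math. Anal.} 32 (2001), 1171--1197.

\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara,
\emph{Functions of Bounded Variation and Free Discontinuity Problems},
Oxford University Press, 2000.

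\bibitem{AT} L. Ambrosio, V. M. Tortorelli,
On the approximation of free discontinuity problems,
\emph{Boll. Un. Mat. Ital. B} (7) 6 (1992), 105--123.

\bibitem{BCG} G. Bellettini, A. Chambolle, M. Goldman,
The $\Gamma$-limit for singularly perturbed functionals of Perona--Malik type
in arbitrary dimension, \emph{Math. Models Methods Appl. Sci.} 24 (2014),
1091--1113.

\bibitem{BC} G. Bellettini, A. Coscia,
Approximation of a functional depending on jumps and corners,
\emph{Boll. Un. Mat. Ital. B} (7) 8 (1994), 151--181.

\bibitem{BZ} A. Blake, A. Zisserman, \emph{Visual Reconstruction},
MIT Press, 1987.

\bibitem{CCS} F. Cagnetti, A. Chambolle, L. Scardia,
Korn and Poincar\'e--Korn inequalities for functions with a small jump set,
\emph{Math. Ann.} 383 (2022), 1179--1216.

\bibitem{CLT96} M. Carriero, A. Leaci, F. Tomarelli,
A second order model in image segmentation: Blake \& Zisserman functional, in
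\emph{Variational Methods for Discontinuous Structures}, Birkh\"auser, 1996,
57--72.

\bibitem{CLT97} M. Carriero, A. Leaci, F. Tomarelli,
Strong minimizers of Blake \& Zisserman functional,
\emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) 25 (1997), 257--285.

\bibitem{CLT15} M. Carriero, A. Leaci, F. Tomarelli,
A survey on the Blake--Zisserman functional,
\emph{Milan J. Math.} 83 (2015), 397--420.

\bibitem{Ch} A. Chambolle,
An approximation result for special functions with bounded deformation,
\emph{J. Math. Pures Appl.} 83 (2004), 929--954.

\bibitem{CCI} A. Chambolle, S. Conti, F. Iurlano,
Approximation of functions with small jump sets and existence of strong
minimizers of Griffith's energy, \emph{J. Math. Pures Appl.} 128 (2019),
119--139.

\bibitem{CC} A. Chambolle, V. Crismale,
A density result in $GSBD^p$ with applications to the approximation of brittle
fracture energies, \emph{Arch. Ration. Mech. Anal.} 232 (2019), 1329--1378.

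\bibitem{CFI} S. Conti, M. Focardi, F. Iurlano,
Approximation of $SBV$ functions with possibly infinite jump set,
\emph{J. Funct. Anal.} 288 (2025).

\bibitem{CT} G. Cortesani, R. Toader,
A density result in $SBV$ with respect to non-isotropic energies,
\emph{Nonlinear Anal.} 38 (1999), 585--604.

\bibitem{DCL} E. De Giorgi, M. Carriero, A. Leaci,
Existence theorem for a minimum problem with free discontinuity set,
\emph{Arch. Ration. Mech. Anal.} 108 (1989), 195--218.

\bibitem{DFP} G. De Philippis, N. Fusco, A. Pratelli,
On the approximation of $SBV$ functions,
\emph{Rend. Lincei Mat. Appl.} 28 (2017), 369--413.

\bibitem{Go} M. Gobbino,
Finite difference approximation of the Mumford--Shah functional,
\emph{Comm. Pure Appl. Math.} 51 (1998), 197--228.

\end{thebibliography}

\end{document}
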